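\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref}
\usepackage[top=1in,bottom=1.2in,left=1.2in,right=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the spectrum of the derivation under regular maps between Heintze groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrasco Piaggio and Sequeira proved that a quasi-isometry between purely real Heintze groups $N_1\rtimes_\alpha\R$ and $N_2\rtimes_\beta\R$ forces the characteristic polynomials of $\alpha$ and $\beta$ to agree after rescaling. We extend this to regular maps, which include coarse embeddings, between groups of arbitrary dimensions. After one rescaling, the trace of $\alpha$ on the ideal generated by the generalized eigenspaces with eigenvalue at most $r$ is bounded by the corresponding trace of $\beta$, for every $r$. The characteristic polynomials on these ideals agree whenever their dimensions do. If $N_2$ is abelian, the inequalities produce a regular map except in borderline cases. For diagonalizable derivations of abelian groups they are necessary and sufficient.
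\end{abstract}
\begin{quote}
\footnotesize{\textbf{Keywords}: Heintze group, characteristic polynomial, regular map, coarse embedding}
\end{quote}
\begin{quote}
\footnotesize{\textbf{AMS MSC 2020}: 20F67, 30L05, 53C30}
\end{quote}

\section{Introduction}

By a theorem of Heintze \cite{Heintze}, the homogeneous manifolds of negative curvature are the groups $X_\alpha=N\rtimes_\alpha\R$ with suitable left-invariant metrics. Here $N$ is a non-trivial simply connected nilpotent Lie group, and $\alpha$ is a derivation of its Lie algebra $\mathfrak n$ with spectrum in the open right half-plane. Up to quasi-isometry the spectrum can be taken real \cite{Cornulier}. The group is then called purely real, and all Heintze groups in this note are of this kind.

The classification conjecture discussed in \cite{Cornulier} predicts that quasi-isometric Heintze groups are isomorphic. Pansu proved it for groups of Carnot type \cite{PansuCC}, and Xie for abelian $N$ \cite{Xie}. For arbitrary $N$, Carrasco Piaggio and Sequeira showed that the characteristic polynomial of $\alpha$, up to rescaling $\alpha$, is a quasi-isometry invariant \cite{CS}. Their proof builds on \cite{Carrasco,LX}. Further invariants were found by Kivioja, Le Donne and Nicolussi Golo \cite{KLN}.

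These results concern invertible maps. We ask what can be said about the two spectra when there is only a map in one direction. A map $f$ between Heintze groups is \emph{regular} if, for some $L$, it satisfies $d(f(z),f(z'))\le L\,d(z,z')+L$ and the preimage of each open unit ball contains at most $L$ points at mutual distances at least $1$. This is the notion used in \cite{BST,HMT2}. Quasi-isometric embeddings and coarse embeddings are regular.

The obstructions to regular maps that we know from the literature involve two numbers. One is the dimension, through the asymptotic dimension \cite[Section 6]{BST}. The other is the conformal dimension $\tr(\alpha)/\lambda_1$, where $\lambda_1$ is the smallest eigenvalue. Its monotonicity is established for rank one symmetric spaces, among others, in \cite{HMT1,HMT2}; see \cite{PansuLS} for coarse embeddings.

An example shows how much these two numbers miss. Let $\beta=\mathrm{diag}(1,2,4,\ldots,2^{m-1})$. The group $\R^m\rtimes_\beta\R$ has dimension $m+1$ and conformal dimension $2^m-1$. We will see that, however large $m$ is, it receives no regular map from the real hyperbolic space $\mathbb H^3$.

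To state our results, let $\mathfrak i_\alpha(r)$ be the ideal of $\mathfrak n$ generated by the generalized eigenspaces of $\alpha$ with eigenvalue at most $r$. Let $I_\alpha(r)$ be the corresponding normal subgroup, and put
$$q_\alpha(r)=\tr\big(\alpha|_{\mathfrak i_\alpha(r)}\big).$$
If $N$ is abelian, $q_\alpha(r)$ is the sum of the eigenvalues not exceeding $r$, with multiplicity. In general $I_{s\alpha}(r)=I_\alpha(r/s)$ and $q_{s\alpha}(r)=s\,q_\alpha(r/s)$.

\begin{theorem}\label{main}
Let $X_\alpha=N_1\rtimes_\alpha\R$ and $X_\beta=N_2\rtimes_\beta\R$ be purely real Heintze groups, and suppose that there is a regular map $X_\alpha\to X_\beta$. Then there is $s>0$ such that the following hold for every $r$ with $\mathfrak i_{s\alpha}(r)\neq0$.
\begin{enumerate}[label=(\alph*)]
\item $q_{s\alpha}(r)\le q_\beta(r)$.
\item There is a regular map $I_{s\alpha}(r)\rtimes\R\to I_\beta(r)\rtimes\R$, and $\dim\mathfrak i_{s\alpha}(r)\le\dim\mathfrak i_\beta(r)$.
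\item If these dimensions are equal, then the two groups in (b) are quasi-isometric, and the restrictions of $s\alpha$ and $\beta$ to the two ideals have the same characteristic polynomial.
\end{enumerate}
\end{theorem}

For a quasi-isometry and large $r$, part (c) is the theorem of \cite{CS}. We use that theorem in the last step of (c), and nowhere else. The extreme values of $r$ in (a) give the monotonicity of $\tr(\alpha)/\lambda_1$. The main point is that a single $s$ serves for all $r$.

Our other results show that (a) is optimal. Put
$$S(\alpha,\beta)=\{s>0:\ q_{s\alpha}(r)\le q_\beta(r)\text{ for all }r>0\}.$$
A number $s$ is in this set exactly when $s\,q_\alpha(\lambda)\le q_\beta(s\lambda)$ for each eigenvalue $\lambda$ of $\alpha$. So $S(\alpha,\beta)$ is a finite union of compact intervals, some of which may be points. By Theorem \ref{main}, there is no regular map if it is empty.

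\begin{theorem}\label{converse}
Let $X_\alpha$ and $X_\beta$ be purely real Heintze groups with $N_2$ abelian. If $S(\alpha,\beta)$ is infinite, then there is a regular map $X_\alpha\to X_\beta$.
\end{theorem}

\begin{theorem}\label{diagonal}
Let $\alpha=\mathrm{diag}(\lambda_1,\ldots,\lambda_n)$ and $\beta=\mathrm{diag}(\mu_1,\ldots,\mu_m)$ have positive entries. There is a regular map $\R^n\rtimes_\alpha\R\to\R^m\rtimes_\beta\R$ if, and only if, for some $s>0$,
$$\sum_{s\lambda_i\le r}s\lambda_i\ \le\ \sum_{\mu_j\le r}\mu_j\qquad\text{for all }r>0.$$
\end{theorem}

Taking $\alpha=\mathrm{Id}$ gives the following statement, which covers the example above.

\begin{corollary}
Let $\beta=\mathrm{diag}(\mu_1,\ldots,\mu_m)$ with $0<\mu_1\le\cdots\le\mu_m$. There is a regular map $\mathbb H^{n+1}\to\R^m\rtimes_\beta\R$ if, and only if, $\mu_1+\cdots+\mu_j\ge n\mu_j$ for some $j$.
\end{corollary}

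Outside Theorem \ref{diagonal}, the functions $q$ cannot decide the case where $S(\alpha,\beta)$ is finite and non-empty. If $\alpha$ is the identity of $\R^2$ and $\beta$ is a unipotent Jordan block, then $S(\alpha,\beta)=\{1\}$, but Theorem \ref{main}(c) and \cite{Xie} exclude a regular map. We do not settle this borderline case in general. Nor do we prove a converse for non-abelian $N_2$, or claim that the maps we construct are coarse embeddings.

A regular map need not extend continuously to the boundary, so the proof of Theorem \ref{main} uses boundary values defined almost everywhere. It combines the estimates along lines that underlie the computation of $L^p$-cohomology \cite{PansuLp,Carrasco} with the use of parallel cosets from \cite{LX,CS}. The \emph{subalgebras} generated by the small eigenvalues already appear in \cite{Carrasco,KLN}. We pass to ideals by an argument modelled on the Mautner phenomenon \cite{Moore}.

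Theorem \ref{converse} is proved with a random series of Assouad type \cite{Assouad} and the Lov\'asz local lemma, a combination used by Naor and Neiman \cite{NN}. The proof of Theorem \ref{diagonal} adapts to unequal real weights the cross-shaped patterns and interleaved digits behind Stong's bijections $\Z^n\to\Z^m$ \cite{Stong}. For the resulting maps between snowflaked Euclidean spaces, see \cite[Chapter 9]{Semmes} and the recent papers \cite{BP,Shchepin}.

\section{Preliminaries on Heintze groups and regular maps}

Let $\tau_t$ be the automorphism of $N$ with differential $e^{t\alpha}$. The law of $X_\alpha$ is $(x,t)(x',t')=(x\tau_t(x'),t+t')$, and $1$ denotes the identity of any group. We write $V_\lambda$ for the generalized eigenspaces of $\alpha$. A subgroup $H\le N$ is \emph{invariant} if it is a connected Lie subgroup whose Lie algebra is preserved by $\alpha$. We then write $\tr(H)$ for the trace of $\alpha$ on that Lie algebra. The letter $C$ denotes constants which may change from line to line.

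Multiplying a derivation by a positive number affects neither the group nor our statements. We therefore assume that all eigenvalues exceed $1$. Then $N$ has a left-invariant distance $\varrho$, inducing its topology, with $\varrho(\tau_tx,\tau_ty)=e^t\varrho(x,y)$ \cite[Theorem B]{LN}. Put $|x|=\varrho(1,x)$ and $B_H=\{h\in H:|h|<1\}$.

Closed balls are compact. In an invariant subgroup $H$, a ball of radius $R$ has Haar measure $cR^{\tr(H)}$. Hence, for $\varepsilon\le R$, an $\varepsilon$-separated subset of a ball of radius $R$ in a left coset of $H$ has at most $C(R/\varepsilon)^{\tr(H)}$ points. If $H$ is also normal, the distance between cosets is a distance of the same kind on $N/H$. We denote it by $\varrho$ too.

Homogeneity gives two estimates. If $Z\in V_\lambda$ and $\lambda'>\lambda$, then
\begin{equation}\label{line}
|\exp(aZ)|\le Ca^{1/\lambda'}\qquad(0\le a\le1).
\end{equation}
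If $\mu>0$ is smaller than every eigenvalue, and $d_N$ is a left-invariant Riemannian distance on $N$, then
\begin{equation}\label{riem}
d_N(x,y)\le C\varrho(x,y)^\mu\qquad\text{when }\varrho(x,y)\le1.
\end{equation}

We give $X_\alpha$ a left-invariant metric $d$ of negative curvature. Its boundary is a sphere of dimension $\dim N$. Since
$$(x,t)^{-1}(x',t')=(\tau_{-t}(x^{-1}x'),t'-t),$$
a bound on the distance between these two points is equivalent to a bound on $|t-t'|$ and $e^{-t}\varrho(x,x')$. Moving vertically, we also get $d((x,0),(x',0))\le C\log(2+\varrho(x,x'))$.

In the definition of a regular map, the radius and the separation can be changed at the cost of changing $L$. Regularity is preserved by bounded perturbations. Extending from a net by barycenters, we may thus assume that a regular map $f$ is $L$-Lipschitz. For $z\in X_\alpha$, the \emph{recentered map}
$$f_z(z')=f(z)^{-1}f(zz')$$
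has the same constant $L$ and sends $1$ to $1$. By the Arzel\`a--Ascoli theorem, any sequence of recentered maps subconverges, and the limit is again regular with constant $L$.

We will also use two known results.
\begin{enumerate}[label={(Fact }\arabic*{)},leftmargin=1.8cm]
\item If $X_\alpha$ and $X_\beta$ are quasi-isometric, then $s\alpha$ and $\beta$ have the same characteristic polynomial for some $s>0$ \cite[Theorem 1.1]{CS}.
\item Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $P$ and shares variables with at most $\Delta\ge1$ others. If $4P\Delta\le1$, then with positive probability none of them occurs \cite{EL}.
\end{enumerate}

\section{Boundary values along left cosets}

In this section and the next, $f:X_\alpha\to X_\beta$ is a Lipschitz regular map. We write
$$f(x,t)=\big(u(x,t),\log\rho(x,t)\big).$$
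If $|t-t'|$ and $e^{-t}\varrho(x,x')$ are bounded, then
\begin{equation}\label{step}
\rho(x',t')\le C\rho(x,t)\quad\text{and}\quad\varrho\big(u(x,t),u(x',t')\big)\le C\rho(x,t).
\end{equation}
Whenever $\sum_{n\ge0}\rho(x,-n)<\infty$, it follows that $u(x,t)$ has a limit as $t\to-\infty$. We denote it by $\phi(x)$.

After replacing $f$ by a limit of recentered maps, we may and do assume that
\begin{equation}\label{normal}
\rho(x,0)\le1\qquad\text{for all }x\in N_1.
\end{equation}
Indeed, $\log\rho(x,0)$ grows at most logarithmically in $|x|$. So for $\varepsilon>0$ the function $\log\rho(x,0)-\varepsilon|x|$ has a maximum, at a point $x_\varepsilon$. The map recentered at $(x_\varepsilon,0)$ satisfies $\log\rho(x,0)\le\varepsilon|x|$, and we let $\varepsilon\to0$.

Let $H\le N_1$ be a non-trivial invariant subgroup. Let $K\le N_2$ be an invariant normal subgroup, with projection $\pi:N_2\to N_2/K$. We call $(H,K)$ \emph{adapted} if there are a constant $R$ and a map $U:N_1\to N_2/K$, constant on left cosets of $H$, such that
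\begin{equation}\label{adapted}
\varrho\big(\pi u(x,t),U(x)\big)\le R\,\rho(x,t)\qquad\text{for all }(x,t).
\end{equation}
In other words, $f$ sends each set $xH\times\R$ within a uniform distance of a set $yK\times\R$. The pair $(H,N_2)$ is always adapted. An adapted pair is adapted for every $f_z$, with the same $R$.

Suppose that $(H,K)$ is adapted. Restrict $f$ to $H\times\R$, translate, and move the image by a bounded amount. Since closed subgroups are coarsely embedded and $H\rtimes\R$ is geodesic, we obtain a regular map
\begin{equation}\label{restriction}
H\rtimes\R\to K\rtimes\R.
\end{equation}
The source grows exponentially, so $K$ is non-trivial and $\tr(K)>1$. Moreover, $U=\pi\phi$ wherever $\phi$ is defined, and (\ref{step}) gives
\begin{equation}\label{osc}
\varrho(U(x),U(x'))\le C\rho(x,t)\qquad\text{when }\varrho(x,x')\le e^t.
\end{equation}

The function $\rho$ has no summability properties a priori, since the image of $f$ may spread over the whole group. We replace it by a damped version. For $w=(y,t)\in X_\beta$, put
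$$\langle w\rangle=3+|y|+e^t,\qquad\omega(w)=\frac{e^t}{\langle w\rangle\log\langle w\rangle}.$$
If $w'$ is at bounded distance from $w$, then $\langle w'\rangle$ is comparable to $\langle w\rangle$ and differs from it by at most $Ce^t$. Therefore $\omega(w')\le C\omega(w)$ and
$$|\log\log\langle w\rangle-\log\log\langle w'\rangle|\le C\omega(w).$$
Summing along a vertical ray bounds $\langle f(x,-n)\rangle$, and we obtain the following.
\begin{equation}\label{damped}
\begin{gathered}
\text{If }\ \langle f(x,0)\rangle+\sum_{n\ge0}\omega(f(x,-n))\le M,\\
\text{then }\ \rho(x,-n)\le C_M\,\omega(f(x,-n))\ \text{ for all }n\ge0.
\end{gathered}
\end{equation}

\begin{lemma}\label{energy}
Let $(H,K)$ be adapted and $p>\tr(K)$. Then for all $x\in N_1$ and $n\ge0$,
$$\int_{B_H}\omega(f(xh,-n))^p\,dh\le Ce^{-n\tr(H)}.$$
The same constant works for every recentered map $f_z$.
\end{lemma}

\begin{proof}
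For each $j\in\Z$, choose a maximal $e^j$-separated subset $Y_j$ of the coset $U(x)\subset N_2$. Consider the points $w=(y,j)$ with $y\in Y_j$ and $e^k\le\langle w\rangle<e^{k+1}$. They have $k\ge1$ and $j\le k$, and for given $j$ and $k$ there are at most $Ce^{(k-j)\tr(K)}$ of them. Since $p>\tr(K)>1$,
$$\sum_{j\in\Z}\sum_{y\in Y_j}\omega(y,j)^p\le C\sum_{k\ge1}k^{-p}\sum_{j\le k}e^{(j-k)(p-\tr(K))}\le C.$$
Let $\{h_i\}$ be a maximal $e^{-n}$-separated subset of $B_H$. The points $(xh_i,-n)$ are uniformly separated in $X_\alpha$. By (\ref{adapted}), each of their images is at bounded distance from some $(y,j)$ as above. By regularity, each $(y,j)$ is needed a bounded number of times. Hence $\sum_i\omega(f(xh_i,-n))^p\le C$.

The balls of radius $e^{-n}$ around the $h_i$ cover $B_H$ and have measure $ce^{-n\tr(H)}$. On each of them the integrand is comparable to its value at the center. This proves the estimate, with a constant depending only on $L$, $R$, $p$ and the groups.
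\end{proof}

\begin{lemma}\label{decay}
The map $\phi$ is defined almost everywhere on $N_1$. Let $(H,K)$ be adapted and $0<\kappa<\tr(H)/\tr(K)$. Then there is $M$ with the following property. For every $(x,t)$, the points $x'\in xH$ with $\varrho(x,x')<e^t$ and
$$\rho(x',t-n)\le Me^{-\kappa n}\rho(x,t)\qquad\text{for all }n\ge0$$
form a set of positive measure in $xH$. They satisfy $\varrho(u(x,t),\phi(x'))\le C\rho(x,t)$.
\end{lemma}

\begin{proof}
Choose $p>\tr(K)$ with $\kappa<\tr(H)/p$, and put $z=(x,t)$. By Lemma \ref{energy} and H\"older's inequality, the function
$$G(h)=\sum_{n\ge0}e^{\kappa n}\omega(f_z(h,-n))$$
has integral at most $C$ on $B_H$. So it is bounded by a uniform constant on a set of positive measure. Also $\langle f_z(h,0)\rangle\le C$ on $B_H$. Applying (\ref{damped}) to $f_z$ gives the decay at $x'=x\tau_t(h)$. The last inequality follows by summing (\ref{step}).

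Finally, take $(H,K)=(N_1,N_2)$. Then $G$ is finite almost everywhere, and (\ref{damped}) gives the first assertion.
\end{proof}

\section{Adapted pairs of ideals}

We first show that invariance almost everywhere is enough to produce an adapted pair, and that it spreads to the normal closure.

\begin{lemma}\label{closure}
Let $H\le N_1$ be a non-trivial invariant subgroup and $K\le N_2$ an invariant normal subgroup. Suppose that for each $h\in H$ we have $\pi\phi(xh)=\pi\phi(x)$ for almost every $x$. Then $(I,K)$ is adapted, where $I$ is the normal closure of $H$.
\end{lemma}

\begin{proof}
By Fubini's theorem, for almost every $x$ the map $\pi\phi$ is almost everywhere equal to a constant $U(x)$ on $xH$. Lemma \ref{decay}, applied to $(H,N_2)$, gives (\ref{adapted}) at every point above such a coset, with a uniform $R$.

Any other coset can be written $xH$ with $x=\lim x_i$, where the $x_iH$ are cosets of the first kind. The sequence $U(x_i)$ is bounded, and we define $U$ on $xH$ to be one of its limit points. Since $f$ is continuous, (\ref{adapted}) passes to the limit. Thus $(H,K)$ is adapted.

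For $g\in N_1$, put
$$\ell(g)=\sup_{x\in N_1}\varrho(U(x),U(xg)).$$
This function is symmetric and subadditive, and it vanishes on $H$. We claim that $\ell(g)\to0$ as $g\to1$. Given $x$, Lemma \ref{decay} and (\ref{normal}) provide $h\in B_H$ with $\rho(xh,-n)\le Me^{-\kappa n}$ for all $n$. Here $M$ and $\kappa>0$ do not depend on $x$. We have $U(x)=U(xh)$ and $U(xg)=U(xh\cdot h^{-1}gh)$. If $g$ is so small that $|h^{-1}gh|\le e^{-n}$ for all $h\in B_H$, then (\ref{osc}) gives $\ell(g)\le Ce^{-\kappa n}$. This proves the claim.

So $\ell$ is continuous, and its zero set is a closed subgroup. Let $\mathfrak s$ be the Lie algebra of this subgroup, and let $\mathfrak m$ be the normalizer of $\mathfrak s$ in the Lie algebra $\mathfrak n_1$ of $N_1$. It remains to prove that $\mathfrak m=\mathfrak n_1$, for then $\ell$ vanishes on $I$.

Suppose not. By nilpotency, there is $Y\notin\mathfrak m$ with $[Y,\mathfrak m]\subset\mathfrak m$. For $Z\in\mathfrak s$ and $T>0$, we have
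$$c_T:=\exp(Y/T)\exp(TZ)\exp(-Y/T)=\exp\big(TZ+[Y,Z]+W_T\big),$$
where $W_T\in\mathfrak m$ tends to $0$ as $T\to\infty$. Since $\mathfrak s$ is an ideal of $\mathfrak m$, the elements $c_T$ and $\exp([Y,Z]+W_T)$ lie in the same coset of $\exp\mathfrak s$. Hence
$$\ell\big(\exp([Y,Z]+W_T)\big)=\ell(c_T)\le2\ell(\exp(Y/T))\longrightarrow0.$$
Thus $\ell(\exp[Y,Z])=0$ for all $Z\in\mathfrak s$. This gives $[Y,\mathfrak s]\subset\mathfrak s$, contrary to $Y\notin\mathfrak m$.
\end{proof}

The next lemma says that the ratio of traces of one adapted pair controls the whole spectrum.

\begin{lemma}\label{propagation}
Let $(H,K)$ be adapted, with $H$ normal, and put $s=\tr(K)/\tr(H)$. Then $(I_\alpha(r/s),I_\beta(r))$ is adapted whenever $I_\alpha(r/s)$ is non-trivial.
\end{lemma}

\begin{proof}
Put $K'=I_\beta(r)$, and let $\pi'$ be the projection to $N_2/K'$. We may assume that $K'\ne N_2$. The eigenvalues of $\beta$ on this quotient exceed $r$. Fix $\mu>r$ smaller than all of them, and let $d'$ be a left-invariant Riemannian distance on the quotient.

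Let $Z\in V_\lambda$ with $\lambda\le r/s$. We will prove that
\begin{equation}\label{goal}
\pi'\phi(x\exp Z)=\pi'\phi(x)\qquad\text{for almost every }x.
\end{equation}
This suffices. The elements of $N_1$ that leave $\pi'\phi$ invariant almost everywhere form a group. The elements $\exp Z$ generate an invariant subgroup with normal closure $I_\alpha(r/s)$, and Lemma \ref{closure} applies to it.

Since $\mu/s>\lambda$, we can choose $0<\kappa<1/s$ and $\lambda'$ with $\lambda<\lambda'<\kappa\mu$. There are two cases.

\medskip
\noindent\emph{Case 1: $K\subset K'$.} Let $U$ be the map attached to $(H,K)$, and let $x\in N_1$. As before, choose $h\in B_H$ with $\rho(xh,-n)\le Me^{-\kappa n}$ for all $n$. Because $H$ is normal, $U(xg)=U(xhg)$ for every $g$. So (\ref{osc}) gives
$$\varrho(U(x),U(xg))\le C|g|^\kappa\qquad(|g|\le1).$$
Let $U'$ be the projection of $U$ to $N_2/K'$. Divide the segment from $x$ to $x\exp Z$ into $m$ equal steps, with $m$ large. By (\ref{line}) and (\ref{riem}),
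$$d'\big(U'(x),U'(x\exp Z)\big)\le Cm^{1-\kappa\mu/\lambda'}\longrightarrow0.$$
Since $U'=\pi'\phi$ almost everywhere, (\ref{goal}) follows.

\medskip
\noindent\emph{Case 2: $K\not\subset K'$.} Then $\beta$ has an eigenvalue larger than $\mu$ on the Lie algebra of $K$. So $p=\tr(H)/\kappa$ satisfies $p>\tr(K)>\mu$. Integrate Lemma \ref{energy} in $x$, using the right invariance of Haar measure, and apply H\"older's inequality. For every compact $A\subset N_1$ we get
$$\int_A\omega(f(x,-n))^\mu\,dx\le C_Ae^{-\kappa\mu n}.$$
Put $m_n=\lceil e^{\lambda'n}\rceil$ and $x_{n,i}=x\exp(iZ/m_n)$, and let
$$E_n(x)=\sum_{i=0}^{m_n}\omega(f(x_{n,i},-n))^\mu.$$
Then $\int_AE_n\le C_Ae^{(\lambda'-\kappa\mu)n}$. Hence, for some $\varepsilon>0$ and almost every $x$, we have $E_n(x)\le C_xe^{-\varepsilon n}$ for all $n$.

Fix such an $x$. By (\ref{line}), consecutive points $x_{n,i}$ are $Ce^{-n}$-close, and every point $x'$ of the segment $x\exp([0,1]Z)$ is $Ce^{-n}$-close to one of them. Thus $\omega(f(x',-n))\le C_xe^{-\varepsilon n/\mu}$ on the whole segment. By (\ref{damped}), we have $\rho(x',-n)\le C_x\,\omega(f(x',-n))$ there. Now (\ref{step}) and (\ref{riem}) give, for large $n$,
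$$d'\big(\pi'u(x,-n),\pi'u(x\exp Z,-n)\big)\le C\sum_{i=0}^{m_n}\rho(x_{n,i},-n)^\mu\le C_xE_n(x).$$
The right side tends to $0$, which proves (\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{main}}

Parts (b) and (c) need a topological lemma. Its proof is a large scale analogue of the treatment of maps of bounded multiplicity by Bonk and Kleiner \cite{BK}, together with the usual nerve argument for uniformly contractible manifolds \cite{Gromov}.

\begin{lemma}\label{dimension}
If there is a regular map $X_\alpha\to X_\beta$, then $\dim X_\alpha\le\dim X_\beta$. In case of equality the groups are quasi-isometric.
\end{lemma}

\begin{proof}
Let $f$ be Lipschitz and regular, hence proper, and put $n=\dim X_\beta$. For $R\ge1$, the \emph{$R$-components} of a subset of $X_\alpha$ are the classes of the equivalence relation generated by $d<R$. The preimage of a ball of radius $a$ is covered by a number of unit balls bounded in terms of $a$. Its $R$-components therefore have diameter at most some $\Lambda(a,R)$. A fibre of $f$ has at most $L$ $R$-components.

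Triangulate $X_\beta$ with simplices of diameter at most $1$. Cover $X_\alpha$ by the $R$-components of the preimages of the open stars of the vertices. This open cover is locally finite and uniformly bounded, and its nerve $P$ has dimension at most $n$. The barycentric coordinates of $f$ define a proper map $g:X_\alpha\to P$, and $f$ factors through $g$.

Send each vertex of $P$ to a point of the corresponding set, and extend by geodesic coning. This gives a proper map $g':P\to X_\alpha$. The map $g'g$ is at bounded distance from the identity, so it is properly homotopic to it. Hence $g^*$ is surjective on cohomology with compact supports, and $\dim X_\alpha\le n$.

Assume now that $\dim X_\alpha=n$. Call an $R$-component of a fibre \emph{essential} if the local degree of $f$ on it is non-zero. The group $H^n_c(P;\Z)$ is generated by the classes of the open $n$-simplices, so $g$ has non-zero degree over one of them. Its preimage under $g$ meets each fibre of $f$ in a union of $R$-components. Thus, for every $R$, some fibre has an essential $R$-component.

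Let $m$ be the largest integer such that, for every $R$, some fibre has at least $m$ essential $R$-components. Then $1\le m\le L$, and there is $R_0$ such that no fibre has more than $m$ essential $R_0$-components.

Given $a>1$, take $R>\max\{R_0,\Lambda(a,R_0)\}$, and a point $y$ whose fibre has $m$ essential $R$-components. Each $R_0$-component of $f^{-1}(B(y,a))$ is open and maps properly to $B(y,a)$, so it has a degree. It meets at most one $R$-component of $f^{-1}(y)$. By additivity, at least $m$ of these components have non-zero degree. Each of them contains an essential $R_0$-component of $f^{-1}(y')$, for every $y'\in B(y,a)$. By the choice of $R_0$, it contains exactly one.

Fix one such component $\Omega$. Let $\sigma(y')$ be a point in the essential $R_0$-component of $f^{-1}(y')$ contained in $\Omega$. Suppose that $y'$ and $y''$ lie in a unit ball $B'\subset B(y,a)$. The $R_0$-component of $f^{-1}(B')$ containing $\sigma(y')$ lies in $\Omega$ and has non-zero degree. So it contains $\sigma(y'')$, and $d(\sigma(y'),\sigma(y''))\le\Lambda(1,R_0)$. Since $f\sigma=\mathrm{id}$, the map $\sigma$ is a quasi-isometric embedding of $B(y,a-1)$, with constants independent of $a$.

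Recentering and letting $a\to\infty$, we obtain a quasi-isometric embedding $X_\beta\to X_\alpha$. Its boundary map is a continuous injection between spheres of the same positive dimension, so it is onto. Every point of $X_\alpha$ lies on a complete geodesic. By the Morse lemma, the embedding is therefore coarsely onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize $f$ as in (\ref{normal}). There are finitely many pairs of the form $(I_\alpha(a),I_\beta(b))$, and at least one of them, $(N_1,N_2)$, is adapted. Among the adapted ones, choose $(H,K)$ for which $s=\tr(K)/\tr(H)>0$ is smallest.

By Lemma \ref{propagation}, the pair $(I_{s\alpha}(r),I_\beta(r))$ is adapted whenever its first term is non-trivial. The minimality of $s$ gives $s\,q_\alpha(r/s)\le q_\beta(r)$, which is (a). Part (b) follows from (\ref{restriction}) and Lemma \ref{dimension}.

If the dimensions are equal, the groups in (b) are quasi-isometric by the same lemma. By (Fact 1), there is $s'>0$ such that the restrictions of $s'\alpha$ and $\beta$ to the two ideals have the same characteristic polynomial. Comparing traces with (a) gives $s\le s'$. Both ideals contain the lowest eigenspaces, so the smallest eigenvalues $\lambda_1$ of $\alpha$ and $\mu_1$ of $\beta$ satisfy $s'\lambda_1=\mu_1$. Finally, (a) gives $q_\beta(s\lambda_1)>0$, that is, $s\lambda_1\ge\mu_1$. Hence $s=s'$.
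\end{proof}

\section{Proof of Theorem \ref{converse}}

By a \emph{weighted space} we mean a finite-dimensional normed space $W$ with an endomorphism $\gamma$ whose eigenvalues are positive. Put $\|w\|_n=\|e^{n\gamma}w\|$. Direct sums carry the maximum norm. Let $B\subset N$ be bounded with non-empty interior, and let $g:B\to W$.
\begin{itemize}
\item The map $g$ is \emph{Lipschitz} if $\varrho(x,x')\le e^{-n}$ implies $\|g(x)-g(x')\|_n\le C$, for all integers $n\ge0$.
\item It has \emph{fibre dimension at most $D$} if the following holds for all integers $0\le l\le n$. Let $E\subset B$ be $e^{-n}$-separated and contained in a ball of radius $e^{-l}$, and let $g(E)$ have $\|\cdot\|_n$-diameter at most $1$. Then $\#E\le Ce^{D(n-l)}$.
\end{itemize}
The bound $1$ can be replaced by any other constant, by changing $C$. For $D=0$ it is enough to consider a set of integers $n$ with bounded gaps.

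\begin{lemma}\label{extension}
If there is a Lipschitz map $g:B\to(\R^m,\beta)$ of fibre dimension $0$, then there is a regular map $X_\alpha\to\R^m\rtimes_\beta\R$.
\end{lemma}

\begin{proof}
Let $x_0$ be an interior point of $B$. The maps $x\mapsto e^{k\beta}\big(g(x_0\tau_{-k}(x))-g(x_0)\big)$ are equicontinuous, and their domains exhaust $N$. A limit $g_\infty:N\to\R^m$ satisfies the Lipschitz condition for all $n\in\Z$. Moreover, an $e^{-n}$-separated set whose image has $\|\cdot\|_n$-diameter less than $1$ has boundedly many points. These two properties say that $(x,t)\mapsto(g_\infty(x),t)$ is regular.
\end{proof}

\begin{lemma}\label{slicing}
Let $B$ be the unit ball of $N$, and let $g$ be a Lipschitz map from $B$ to a weighted space, with fibre dimension at most $D$. Let $(W,\gamma)$ be a weighted space whose eigenvalues are smaller than all those of $\alpha$, and put $p=\tr(\gamma)$. If $D'\ge0$ and $D'>D-p$, then there is a Lipschitz map $g':B\to W$ such that $(g,g')$ has fibre dimension at most $D'$.
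\end{lemma}

\begin{proof}
It is enough to treat $D'=0$. Indeed, if $D'>0$, add to $W$ a space $\R^M$ with the endomorphism $(D'/M)\mathrm{Id}$, where $M$ is large. The total trace then exceeds $D$, and the case $D'=0$ gives a map $(g,g',g'')$ of fibre dimension $0$. The image under $g''$ of a ball of radius $e^{-l}$ is covered by $Ce^{D'(n-l)}$ sets of $\|\cdot\|_n$-diameter $1$. So $(g,g')$ is as required. We now assume that $D'=0$ and $\delta=p-D>0$.

\medskip
\noindent\emph{The series.} Let $\psi:N\to[0,1]$ be smooth, equal to $1$ where $|x|\le1$, and equal to $0$ where $|x|\ge2$. Let $A_l$ be a maximal $e^{-l}$-separated subset of $B$. For vectors $\xi_{l,a}$ in the unit ball of $W$, put
$$g_n(x)=\sum_{0\le l<n}\ \sum_{a\in A_l}\psi\big(\tau_l(a^{-1}x)\big)\,e^{-l\gamma}\xi_{l,a},\qquad G_n=(g,g_n),$$
and let $g'=g_\infty$. There is $C_0$, independent of the vectors, such that for $n\le n'\le\infty$,
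\begin{equation}\label{series}
\begin{gathered}
\|G_{n'}(x)-G_n(x)\|_n\le C_0,\\
\|G_n(x)-G_n(x')\|_n\le C_0\quad\text{if }\varrho(x,x')\le e^{-n}.
\end{gathered}
\end{equation}
The first bound holds because the supports at each level have bounded overlap. For the second, choose $\mu$ between the spectra of $\gamma$ and $\alpha$. By (\ref{riem}), level $l$ contributes at most $Ce^{-\mu(n-l)}\|e^{(n-l)\gamma}\|$, and these terms have bounded sum. In particular, $g'$ is Lipschitz.

Put $C_1=2C_0+1$ and $C_2=C_1+2C_0$. Write $x\sim_nx'$ if $\|G_n(x)-G_n(x')\|_n\le C_1$. Put $Q=\tr(\alpha)$, and fix integers $\theta\ge p/\delta$ and $k$ with $\delta(k-1)>Q(3\theta+2)$. Let $b$ be a large integer and $T=\theta b$. Below, $C$ does not depend on $b$, $k$ or $n$. We will choose the vectors so that the following holds for every multiple $n$ of $T$:
\begin{enumerate}[leftmargin=1.5cm]
\item[$(P_n)$] there are no points $x_1,\ldots,x_k\in B$, at mutual distances at least $e^{b-n}$, with $x_i\sim_nx_1$ for all $i$.
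\end{enumerate}
Then the set $\{x':x'\sim_nx\}$ is covered by $k$ balls of radius $e^{b-n}$, for each $x$. Together with (\ref{series}), this shows that $(g,g')$ has fibre dimension $0$.

\medskip
\noindent\emph{The induction.} Property $(P_0)$ holds since $e^b>2$. Assume $(P_n)$, and put $n'=n+T$. Choose the vectors $\xi_{l,a}$ with $n\le l<n'$ independently and uniformly in the unit ball.

Call a tuple $(x_1,\ldots,x_k)$ of points of $A_{n'}$ \emph{admissible} if its mutual distances are at least $e^{b-n'}/2$ and, for all $i$,
$$x_i\sim_nx_1\quad\text{and}\quad\|g(x_i)-g(x_1)\|_{n'}\le C_2.$$
This does not depend on the new vectors. The tuple \emph{collides} if $\|g_{n'}(x_i)-g_{n'}(x_1)\|_{n'}\le C_2$ for all $i$.

Suppose that $(P_{n'})$ fails, and move the offending points to nearest points of $A_{n'}$. By (\ref{series}), the new points satisfy $\|G_{n'}(x_i)-G_{n'}(x_1)\|_{n'}\le C_2$. For large $b$, the same difference has $\|\cdot\|_n$-norm at most $1$, so $x_i\sim_nx_1$ by (\ref{series}) again. We thus obtain an admissible tuple which collides. It is therefore enough to avoid all the events
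$$\mathcal A_x=\{\text{some admissible tuple with }x_1=x\text{ collides}\},\qquad x\in A_{n'}.$$

\medskip
\noindent\emph{The probability of $\mathcal A_x$.} Take an admissible tuple. For $i\ge2$, let $l_i$ be the least integer $l\ge n$ such that $3e^{-l}$ is at most the distance from $x_i$ to $\{x_1,\ldots,x_{i-1}\}$. Then $l_i\le n'-b+2<n'$. Choose $a_i\in A_{l_i}$ within $e^{-l_i}$ of $x_i$. The corresponding bump function equals $1$ at $x_i$ and vanishes at the earlier points.

So the collision conditions of index less than $i$ do not involve $\xi_{l_i,a_i}$. Given all the other vectors, the condition of index $i$ has probability at most
$$C\det e^{-(n'-l_i)\gamma}=Ce^{-p(n'-l_i)}.$$
Treating $i=k,k-1,\ldots,2$ in turn, we see that the tuple collides with probability at most $\prod_{i=2}^kCe^{-p(n'-l_i)}$.

Now fix $x_1,\ldots,x_{i-1}$ and count the possible $x_i$, using the hypothesis on $g$. If $l_i=l>n$, then $x_i$ is within $3e^{1-l}$ of an earlier point. This leaves at most $Cke^{D(n'-l)}$ choices. If $l_i=n$, then by $(P_n)$ the point $x_i$ lies in one of $k$ balls of radius $e^{b-n}$. This leaves at most $Cke^{D(T+b)}$ choices. Summing over $x_i$ thus contributes a factor of at most
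$$Ck\Big(\sum_{j\ge b-2}e^{-\delta j}+e^{Db-\delta T}\Big)\le Cke^{-\delta b},$$
because $\delta T\ge pb$. Hence $\mathcal A_x$ has probability at most $(Cke^{-\delta b})^{k-1}$.

\medskip
\noindent\emph{Dependence.} Put $E_x=\{x'\in A_{n'}:x'\sim_nx\}$. By $(P_n)$, it has at most $Cke^{Q(T+b)}$ points. The event $\mathcal A_x$ involves only vectors $\xi_{l,a}$ with $a$ within $2e^{-n}$ of $E_x$. Suppose that it shares one with $\mathcal A_y$. Since $\sim_n$ is symmetric, there are $x'\in E_x$ and $y'\in A_{n'}$ with $\varrho(x',y')\le4e^{-n}$ and $y\in E_{y'}$. So there are at most $Ck^2e^{Q(3\theta+2)b}$ such points $y$.

By the choice of $k$, (Fact 2) applies when $b$ is large, independently of $n$. This gives $(P_{n'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The set $S(\alpha,\beta)$ has an interior point $s$ such that $s\alpha$ and $\beta$ have no common eigenvalue. For each eigenvalue $\lambda$ of $\alpha$, the function $q_\beta$ is constant near $s\lambda$. Since $s$ can be slightly increased, we have $s\,q_\alpha(\lambda)<q_\beta(s\lambda)$. Replace $\alpha$ by $s\alpha$, and then multiply both derivations by a common factor so that all eigenvalues exceed $1$.

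Let $\mu_1<\cdots<\mu_d$ be the eigenvalues of $\beta$, with generalized eigenspaces $W_j$, and put $\mu_{d+1}=\infty$. The strict inequalities give
$$q_\alpha(\mu_1)=0\quad\text{and}\quad q_\alpha(\mu_{j+1})<q_\beta(\mu_j)\quad(1\le j\le d).$$
Put $Q_j=q_\alpha(\mu_{j+1})-q_\alpha(\mu_j)$ and $p_j=\mu_j\dim W_j$. There is $\varepsilon>0$ such that $\sum_{j\le i}(Q_j-p_j+\varepsilon)\le0$ for all $i$. Define
$$D_{d+1}=0,\qquad D_j=\max\{0,\ D_{j+1}+Q_j-p_j+\varepsilon\}.$$
Unwinding the recursion gives $D_1=0$.

Let $M_j=N_1/I_\alpha(\mu_j)$, so that $M_1=N_1$ and $M_{d+1}$ is trivial. By descending induction, we construct a Lipschitz map from the unit ball of $M_j$ to $W_j\oplus\cdots\oplus W_d$ with fibre dimension at most $D_j$. If $M_j$ is trivial, we take the zero map.

Otherwise, compose the map constructed for $j+1$ with the projection $M_j\to M_{j+1}$. The kernel of this projection has trace $Q_j$. An $e^{-n}$-separated subset of a ball of radius $e^{-l}$ that projects into a ball of radius $e^{-n}$ lies within $Ce^{-n}$ of one coset of the kernel. So it has at most $Ce^{Q_j(n-l)}$ points. The composition therefore has fibre dimension at most $D_{j+1}+Q_j$. All eigenvalues on $M_j$ exceed $\mu_j$, so Lemma \ref{slicing} supplies the component in $W_j$.

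For $j=1$, we conclude by Lemma \ref{extension}.
\end{proof}

\section{Proof of Theorem \ref{diagonal}}

Necessity is Theorem \ref{main}(a). For sufficiency, the inequalities may be equalities, and we need an exact construction.

For $\lambda>1$, let $\R_\lambda$ be the line with distance $|x-y|^{1/\lambda}$, and let $J_\lambda$ be its unit interval. Products carry the maximum distance. Call a map between such products \emph{tame} if it is Lipschitz and the preimage of each ball of radius $\varepsilon\le1$ is covered by boundedly many balls of radius $\varepsilon$. These are the regular maps of David and Semmes. They are stable under products and composition, and on bounded boxes they have fibre dimension $0$.

The next lemma lets several coordinates give up part of their weight to one new coordinate.

\begin{lemma}\label{transfer}
Let $\nu>1$. Let $\sigma_1,\ldots,\sigma_l\ge\nu$, and let $w_1,\ldots,w_l>0$ satisfy $\sum w_i\le\nu$. Then there is a tame map
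$$\prod_{i=1}^lJ_{\sigma_i+w_i}\longrightarrow\Big(\prod_{i=1}^lJ_{\sigma_i}\Big)\times\R_\nu.$$
\end{lemma}

\begin{proof}
\emph{A pattern.} Let $a\ge b\ge1$ be integers. Divide a rectangle into $2^a$ columns and $2^b$ rows, numbered from $0$. In column $c$, keep the two cells in the rows
$$\lfloor2^{b-a}c\rfloor\quad\text{and}\quad2^b-1-\lfloor2^{b-a}c\rfloor.$$
These two row numbers differ in each of their $b$ binary digits. The pattern has $2^{a+1}$ cells and is symmetric about both axes of the rectangle. Its lower left quarter is a chain of $2^{a-1}$ cells, consecutive ones sharing a vertex. The chain joins the corner of the rectangle to its center.

Form the graph with one edge for each pair consisting of a cell of this quarter and one of its sides. It is connected, its degrees are even, and it has $2^{a+1}$ edges. Cutting an Euler circuit gives two trails from the corner to the center. Reflect them into the other three quarters.

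Order the corners cyclically. To the side joining a corner to the next, associate the first trail of the former followed by the reversed second trail of the latter. In this way each side is replaced by a path with the same endpoints and exactly $2^{a+1}$ edges. Together, the four paths use each pair (cell, side) exactly once.

\medskip
\noindent\emph{A curve.} Choose pairwise disjoint sets $P_1,\ldots,P_l$ of positive integers with
$$\#(P_i\cap[1,n])=nw_i/\nu+O(1).$$
They can be chosen one after another. From a set of density $\vartheta$ with bounded error, the elements of rank $\lceil k\vartheta/\vartheta'\rceil$, $k\ge1$, form a subset of density $\vartheta'\le\vartheta$ with bounded error.

Fix $i$ and drop it from the notation. Write $P=\{p_1<p_2<\cdots\}$ and $p_0=0$. The gaps of $P$ are bounded, and $k=p_kw/\nu+O(1)$. Put $A_k=\lfloor p_k\sigma/\nu\rfloor$.

Start with the unit square. Obtain the cells of generation $k$ by applying the pattern, with $a=A_k-A_{k-1}$ and $b=p_k-p_{k-1}$, in every cell of generation $k-1$. We have $a\ge b$ because $\sigma\ge\nu$. Starting from the bottom side, perform the corresponding replacements of sides by paths. At generation $k$ we obtain a path with $m_k=2^{A_k+k}$ edges, and we traverse each edge in time $1/m_k$.

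These paths converge uniformly to a curve $(F,G):[0,1]\to[0,1]^2$. Each of the $m_k$ time intervals is assigned to a closed cell of generation $k$ which contains its image. Each cell is assigned at most four intervals.

Put $\varepsilon_k=2^{-p_k/\nu}$. Up to bounded factors, the cells have width $\varepsilon_k^\sigma$ and height $\varepsilon_k^\nu$, and the intervals have length $\varepsilon_k^{\sigma+w}$. The ratios $\varepsilon_k/\varepsilon_{k+1}$ are bounded. Thus the curve is Lipschitz from $J_{\sigma+w}$ to $J_\sigma\times J_\nu$.

Consider two distinct cells of generation $k$ in the same column, and the binary expansions of their lower ordinates. In each block of places $(p_{j-1},p_j]$, the two expansions either agree or differ at every place. So the last place where they differ belongs to $P$. Consequently:
\begin{equation}\label{odd}
\text{the two ordinates differ by an odd multiple of }2^{-p}\text{ for some }p\in P.
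\end{equation}

\medskip
\noindent\emph{The map.} Let $(F_i,G_i)$ be the curve built from $P_i$, and define
$$\Psi(x_1,\ldots,x_l)=\Big(F_1(x_1),\ldots,F_l(x_l),\ \sum_iG_i(x_i)\Big).$$
This map is Lipschitz. Fix a ball of radius $\varepsilon=2^{-n/\nu}$ in the target. For each $i$, use the first generation with $p_k\ge n$, so that $p_k\le n+C$. To a point $x$ attach $l$ cells, by choosing for each $i$ a time interval containing $x_i$.

If $\Psi(x)$ lies in the ball, there are boundedly many possibilities for the columns of these cells. The sum of their lower ordinates is a dyadic rational with at most $n+C$ binary places, within $C2^{-n}$ of a given number. So it also takes boundedly many values.

The columns and this sum determine the cells. Indeed, take two distinct families of cells with the same columns. By (\ref{odd}) and the disjointness of the $P_i$, the difference of their sums is a non-empty sum of odd multiples of distinct powers of $2$. Such a sum is not zero.

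The preimage of the ball is therefore covered by boundedly many products of time intervals. Each such product has diameter at most $C\varepsilon$, so $\Psi$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagonal}]
After rescaling, we may assume that $s=1$ and that all eigenvalues exceed $1$. List both spectra in non-decreasing order. Regard each index $j$ of $\beta$ as a container of capacity $\mu_j$. We distribute the amounts $\lambda_1,\ldots,\lambda_n$ in turn, placing $\lambda_i$ only in containers with $\mu_j\le\lambda_i$. We keep the property that at most one container is partly filled, and that it precedes all the empty ones.

At step $i$, the free capacity of the containers with $\mu_j\le\lambda_i$ is at least
$$q_\beta(\lambda_i)-(\lambda_1+\cdots+\lambda_{i-1})\ge\lambda_i.$$
The partly filled container has free capacity less than $\lambda_i$, so one of these containers is empty. Let $j(i)$ be the last empty one with $\mu_j\le\lambda_i$, and fill it completely. Pour the remaining amount $\lambda_i-\mu_{j(i)}$ into the other containers that are not full, in increasing order. All the containers so used precede $j(i)$, and the property is preserved.

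We obtain distinct indices $j(i)$ and, for each index $j$ not among them, amounts $w_{ij}\ge0$. They satisfy
$$\lambda_i=\mu_{j(i)}+\sum_jw_{ij},\qquad\sum_iw_{ij}\le\mu_j,\qquad w_{ij}>0\ \Rightarrow\ \mu_j\le\mu_{j(i)}.$$
Start with the box $\prod_iJ_{\lambda_i}$, and treat these remaining indices $j$ one at a time. Apply Lemma \ref{transfer}, with $\nu=\mu_j$, to the coordinates $i$ with $w_{ij}>0$, and leave the other coordinates unchanged. This lowers the weight of coordinate $i$ by $w_{ij}$ and creates a coordinate of weight $\mu_j$. The lemma applies because the lowered weight is at least $\mu_{j(i)}\ge\mu_j$. If no $w_{ij}$ is positive, the new coordinate is taken to be $0$.

At the end, coordinate $i$ has weight $\mu_{j(i)}$. The composition is a tame map $\prod_iJ_{\lambda_i}\to\prod_j\R_{\mu_j}$, and Lemma \ref{extension} gives the required regular map.
\end{proof}

\begin{thebibliography}{HMT22}

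\bibitem[Ass83]{Assouad}
P.~Assouad. Plongements lipschitziens dans $\R^n$. \emph{Bull. Soc. Math. France} 111, 1983.

\bibitem[BP26]{BP}
M.~Badger and K.~Palmer. Space-filling surfaces: sharp H\"older continuous parameterizations from squares to cubes. arXiv:2608.21246.

\bibitem[BST12]{BST}
I.~Benjamini, O.~Schramm and \'A.~Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.} 6, 2012.

\bibitem[BK02]{BK}
M.~Bonk and B.~Kleiner. Rigidity for quasi-M\"obius group actions. \emph{J. Differential Geom.} 61, 2002.

\bibitem[Car14]{Carrasco}
M.~Carrasco Piaggio. Orlicz spaces and the large scale geometry of Heintze groups. arXiv:1411.6381.

\bibitem[CS16]{CS}
M.~Carrasco Piaggio and E.~Sequeira. On quasi-isometry invariants associated to the derivation of a Heintze group. arXiv:1605.01743.

\bibitem[Cor12]{Cornulier}
Y.~Cornulier. On the quasi-isometric classification of locally compact groups. arXiv:1212.2229.

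\bibitem[EL75]{EL}
P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and finite sets}, North-Holland, 1975.

\bibitem[Gro93]{Gromov}
M.~Gromov. \emph{Asymptotic invariants of infinite groups}. London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem[Hei74]{Heintze}
E.~Heintze. On homogeneous manifolds of negative curvature. \emph{Math. Ann.} 211, 1974.

\bibitem[HMT17]{HMT1}
D.~Hume, J.~M.~Mackay and R.~Tessera. Poincar\'e profiles of groups and spaces. arXiv:1707.02151.

\bibitem[HMT20]{HMT2}
D.~Hume, J.~M.~Mackay and R.~Tessera. Poincar\'e profiles of Lie groups and a coarse geometric dichotomy. arXiv:2011.02963.

\bibitem[KLN21]{KLN}
V.~Kivioja, E.~Le Donne and S.~Nicolussi Golo. Metric equivalences of Heintze groups and applications to classifications in low dimension. arXiv:2104.00368.

\bibitem[LN21]{LN}
E.~Le Donne and S.~Nicolussi Golo. Metric Lie groups admitting dilations. \emph{Ark. Mat.} 59, 2021.

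\bibitem[LX16]{LX}
E.~Le Donne and X.~Xie. Rigidity of fiber-preserving quasisymmetric maps. \emph{Rev. Mat. Iberoam.} 32, 2016.

\bibitem[Moo80]{Moore}
C.~C.~Moore. The Mautner phenomenon for general unitary representations. \emph{Pacific J. Math.} 86, 1980.

\bibitem[NN12]{NN}
A.~Naor and O.~Neiman. Assouad's theorem with dimension independent of the snowflaking. \emph{Rev. Mat. Iberoam.} 28, 2012.

\bibitem[Pan89a]{PansuLp}
P.~Pansu. Cohomologie $L^p$ des vari\'et\'es \`a courbure n\'egative, cas du degr\'e 1. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, special issue, 1989.

\bibitem[Pan89b]{PansuCC}
P.~Pansu. M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un. \emph{Ann. of Math.} 129, 1989.

\bibitem[Pan16]{PansuLS}
P.~Pansu. Large scale conformal maps. arXiv:1604.01195.

\bibitem[Sem03]{Semmes}
S.~Semmes. Where the buffalo roam: infinite processes and infinite complexity. arXiv:math/0302308.

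\bibitem[Shc26]{Shchepin}
E.~V.~Shchepin. On surfaces, that fill the space. arXiv:2610.36766.

\bibitem[Sto98]{Stong}
R.~Stong. Mapping $\Z^r$ into $\Z^s$ with maximal contraction. \emph{Discrete Comput. Geom.} 20, 1998.

\bibitem[Xie14]{Xie}
X.~Xie. Large scale geometry of negatively curved $\R^n\rtimes\R$. \emph{Geom. Topol.} 18, 2014.

\end{thebibliography}
\end{document}
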